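\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SSd}{\mathbb{S}^d}
\newcommand{\X}{\tilde X}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{A short proof of the Total Variation CLT for nonlinear
functionals of random hyperspherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this note we use Stein's method and one integration by parts to prove a
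quantitative Central Limit Theorem in Total Variation distance for the
standardized version $\X_\ell$ of
\[
X_\ell=\int_{\SSd}\varphi(T_\ell(x))\,dx .
\]
Here $T_\ell$ is the Gaussian Laplace eigenfunction of degree $\ell$ on the
unit sphere $\SSd$, $d\ge2$, and the second Hermite coefficient of $\varphi$
is not zero.

The high energy behavior of such statistics was studied by Marinucci and
Wigman \cite{MW11,MW14} for $d=2$ and by Marinucci and Rossi \cite{MR15} in
every dimension. In \cite{MR15} rates are given in Wasserstein distance for
square integrable $\varphi$, and in Total Variation distance for polynomial
$\varphi$. Infinite chaos expansions were treated in Total Variation by
Caramellino, Giorgio and Rossi \cite{CGR24}. Their result, which is the main
theorem of Part I of Giorgio's thesis \cite[Theorem 4.1.1]{Gio24}, says that
if $\varphi$ is infinitely differentiable in the Malliavin sense and satisfies
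some further integrability conditions, then
\begin{equation}\label{old}
\dTV(\X_\ell,Z)=O_\varepsilon\big(\ell^{-\frac{1-\varepsilon}{2}}\big)
\qquad\text{for every }0<\varepsilon<1 .
\end{equation}
Their proof, the only one we are aware of, upgrades the Wasserstein bound
through a regularization lemma of Bally, Caramellino and Poly \cite{BCP20}.
It requires uniform bounds on Malliavin--Sobolev norms of all orders and the
concentration of the Malliavin covariance. These come from the diagram
formula, from spanning trees and, when $d=2$, from a case by case study of
four-point integrals of Legendre polynomials.

We prove \eqref{old} without any of these tools, and with no Malliavin
calculus or previous limit theorem. Only two-point integrals appear. The
argument needs just one derivative of $\varphi$ and removes the $\varepsilon$:
the rate is $\ell^{-1/2}$ for $d=2$, $\ell^{-1}\log\ell$ for $d=3$ and
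$\ell^{-1}$ for $d\ge4$ (Theorem \ref{main}). The point is that the leading
term of $X_\ell$ depends only on the norm of the Gaussian coefficients of
$T_\ell$. So it is enough to integrate by parts in the radial direction, and
the radial derivative of $X_\ell$ is a statistic of the same kind, with
$t\varphi'(t)$ in place of $\varphi(t)$.

Several ingredients are borrowed. The splitting of $X_\ell$ into a chi-square
term and a small remainder comes from \cite{MW11,MR15}. Gaussian integration
by parts in Stein's equation is the method of Nourdin and Peccati
\cite{NP09,NP12}; we apply it to the leading term alone. Carrying a remainder
through Stein's equation is also a familiar device, see Chen and Shao
\cite{CS07}. Total Variation limit theorems with a single derivative are known
in the Breuer--Major setting \cite{NNP21,ADP24}, and the effect of the norm of
a random wave on its geometric functionals is studied in \cite{GMPPS25}.

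\begin{notation}
$Z$ is a standard Gaussian variable, $\nu$ is its law and $\|\cdot\|$ is the
norm of $L^2(\nu)$. We write $u\cdot u'$ and $|u|$ for the Euclidean product
and norm of $\R^n$. The letter $C$ stands for constants that depend only on
$d$.
\end{notation}

\section{Background}

\subsection{Hermite expansions}

Let $H_0=1$, $H_1(t)=t$, $H_2(t)=t^2-1,\dots$ be the Hermite polynomials. Every
$g\in L^2(\nu)$ expands as $g=\sum_{q\ge0}g_qH_q/q!$, where
$g_q=\E[g(Z)H_q(Z)]$ and $\|g\|^2=\sum_{q\ge0}g_q^2/q!$. If $Z_1,Z_2$ are
jointly Gaussian standard variables with correlation $r$, then
$\E[H_p(Z_1)H_q(Z_2)]$ equals $q!\,r^q$ for $p=q$ and $0$ otherwise
\cite[Proposition 2.2.1]{NP12}. Hence, for $g,h\in L^2(\nu)$,
\begin{equation}\label{hermite}
\Cov\big(g(Z_1),h(Z_2)\big)=\sum_{q\ge1}\frac{g_qh_q}{q!}\,r^q .
\end{equation}

\subsection{Stein's method}

Set $\dTV(F,Z)=\sup_B|\mathbb P(F\in B)-\mathbb P(Z\in B)|$, where $B$ ranges
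over the Borel subsets of $\R$. Let $\mathcal F$ be the class of the
$f\in C^1(\R)$ with $\|f\|_\infty\le\sqrt{\pi/2}$ and $\|f'\|_\infty\le2$. For
every continuous $h:\R\to[0,1]$, the equation $f'(t)-tf(t)=h(t)-\E[h(Z)]$ has
a solution in $\mathcal F$ \cite[Theorem 3.3.1]{NP12}. Such functions $h$
approximate the indicator of any Borel set in $L^1$ of the sum of the laws of
$F$ and $Z$. Therefore, for every integrable $F$,
\begin{equation}\label{stein}
\dTV(F,Z)\le\sup_{f\in\mathcal F}\big|\E[f'(F)-Ff(F)]\big| .
\end{equation}
We pair this bound with the following standard identity.

\begin{lemma}\label{ibp}
Let $a$ be a standard Gaussian vector in $\R^n$ and let $h\in C^1(\R^n)$. If
$h(a)$ and $a\cdot\nabla h(a)$ are square integrable, then
$\E[(|a|^2-n)h(a)]=\E[a\cdot\nabla h(a)]$.
\end{lemma}

\begin{proof}
The $C^1$ vector field $V(z)=z\,h(z)e^{-|z|^2/2}$ is integrable, and so is its
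divergence $\big(z\cdot\nabla h(z)-(|z|^2-n)h(z)\big)e^{-|z|^2/2}$. If $\eta$
is smooth, compactly supported and equal to $1$ near $0$, then
$|\int\eta(z/r)\operatorname{div}V(z)\,dz|\le r^{-1}\|\nabla\eta\|_\infty\int|V|$.
Letting $r\to\infty$ gives $\int\operatorname{div}V=0$.
\end{proof}

\section{Geometry of random hyperspherical harmonics}

\subsection{Random hyperspherical harmonics}

Fix $d\ge2$ and $\ell\ge1$, and let $\mu_d$ be the Lebesgue measure of $\SSd$.
Let $Y_1,\dots,Y_n$ be a real orthonormal basis of the spherical harmonics of
degree $\ell$. Their number $n=n_{\ell;d}$ satisfies
$n\sim2\ell^{d-1}/(d-1)!$ as $\ell\to\infty$. Given a standard Gaussian vector
$a$ in $\R^n$, the random hyperspherical harmonic of degree $\ell$ is
\[
T_\ell(x)=a\cdot e(x),\qquad\text{where}\quad
e(x)=\sqrt{\mu_d/n}\,\big(Y_1(x),\dots,Y_n(x)\big).
\]
The addition formula \cite[Section 9.6]{AAR99} reads
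$e(x)\cdot e(y)=G_{\ell;d}(\langle x,y\rangle)$. Here
$G_{\ell;d}=P_\ell^{(\alpha,\alpha)}/\binom{\ell+\alpha}{\ell}$, with
$\alpha=d/2-1$, is the Gegenbauer polynomial, that is, the Jacobi polynomial
$P_\ell^{(\alpha,\alpha)}$ normalized by $G_{\ell;d}(1)=1$. In particular
$|e(x)|=1$ and $|G_{\ell;d}|\le1$ on $[-1,1]$.

We use two probability measures on the unit sphere $\mathbb S^{n-1}$ of
$\R^n$: the uniform measure $\lambda$, and the image $\rho$ of $dx/\mu_d$
under $e$. Since the $Y_i$ are orthonormal and orthogonal to the constants,
\begin{equation}\label{iso}
\int u_i\,\rho(du)=0,\qquad
\int u_iu_j\,\rho(du)=\frac1n\,\mathbf 1_{\{i=j\}} .
\end{equation}

\subsection{Statistics of random hyperspherical harmonics}

For a probability measure $\tau$ on $\mathbb S^{n-1}$ and $g\in L^2(\nu)$, set
\[
A_\tau(g)=\int g(a\cdot u)\,\tau(du),\qquad
m_q(\tau)=\iint(u\cdot u')^q\,\tau(du)\tau(du').
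\]
By Fubini's theorem and \eqref{hermite}, $A_\tau(g)$ is square integrable with
mean $g_0$, and
\begin{equation}\label{cov}
\Cov\big(A_\tau(g),A_\tau(h)\big)=\sum_{q\ge1}\frac{g_qh_q}{q!}\,m_q(\tau).
\end{equation}
Let $\varphi\in L^2(\nu)$ have Hermite coefficients $b_q$. The statistics we
study are
\[
X_\ell=\int_{\SSd}\varphi(T_\ell(x))\,dx=\mu_dA_\rho(\varphi),\qquad
\X_\ell=\frac{X_\ell-\E[X_\ell]}{\sqrt{\Var(X_\ell)}} .
\]

\section{Convergence in Total Variation for smooth statistics}

We work under the following condition.

\begin{assumption}\label{ass}
$\varphi\in C^1(\R)\cap L^2(\nu)$, $b_2\ne0$, and the function
$\chi(t)=t\varphi'(t)$ belongs to $L^2(\nu)$.
\end{assumption}

\subsection{Main results}

The error is measured by $n^{-1/2}$ and by
\[
\delta_\ell=n\iint|u\cdot u'|^3\rho(du)\rho(du')
=\frac n{\mu_d^2}\int_{(\SSd)^2}|G_{\ell;d}(\langle x,y\rangle)|^3\,dx\,dy .
\]

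\begin{theorem}\label{main}
Under Assumption \ref{ass}, for every $d\ge2$ and $\ell\ge1$,
\begin{equation}\label{bound}
\dTV(\X_\ell,Z)\le
\frac{2\|\chi\|+\sqrt{3\pi}\,\|\varphi\|}{|b_2|\sqrt n}
+\frac{8\|\varphi\|^2}{b_2^2}\,\delta_\ell .
\end{equation}
As a consequence, $\dTV(\X_\ell,Z)=O(r_{\ell;d})$ as $\ell\to\infty$, where
\[
r_{\ell;2}=\ell^{-1/2},\qquad r_{\ell;3}=\ell^{-1}\log\ell,\qquad
r_{\ell;d}=\ell^{-1}\quad(d\ge4).
\]
\end{theorem}

\begin{corollary}[{\cite[Theorem 4.1.1]{Gio24}}]
Under the hypotheses of \cite{Gio24}, the bound \eqref{old} holds for every
$d\ge2$.
\end{corollary}

\begin{proof}
Those hypotheses include $b_2\neq0$ and $\varphi(Z)\in\mathbb D^{2,4}$, which
means that $\varphi$ and its first two weak derivatives are in $L^4(\nu)$.
Hence $\varphi$ agrees a.e.\ with a $C^1$ function. By Fubini's theorem,
passing to this version leaves $X_\ell$ a.s.\ unchanged. By the
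Cauchy--Schwarz inequality,
$\|\chi\|^4\le3\,\E[\varphi'(Z)^4]<\infty$. So Theorem \ref{main} applies, and
$r_{\ell;d}=O(\ell^{-1/2})$ for every $d$.
\end{proof}

\begin{remark}
For $d=2$ the rate cannot be improved. If $\varphi=H_2$, then
$\X_\ell=(|a|^2-n)/\sqrt{2n}$ by \eqref{iso}, and the chi-square
characteristic function gives
$\E[e^{i\X_\ell}]=\exp\big(-\frac12-\frac{i\sqrt2}{3\sqrt n}+O(\frac1n)\big)$.
Thus $\dTV(\X_\ell,Z)\ge\frac12|\E[\sin\X_\ell]|$, which is of order
$n^{-1/2}=(2\ell+1)^{-1/2}$. We make no claim of optimality for $d\ge3$.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

We need two estimates, which are proved in Sections \ref{sec:var} and
\ref{sec:geg}.

\begin{proposition}\label{var}
Let $g,\psi\in L^2(\nu)$, with $\psi$ orthogonal to $H_0,H_1,H_2$. Then
\[
\text{\rm(i)}\ \Var A_\rho(g)\le\frac{\|g\|^2}{n},\qquad
\text{\rm(ii)}\ \E[A_\rho(\psi)^2]\le\frac{\delta_\ell\|\psi\|^2}{n},\qquad
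\text{\rm(iii)}\ \E[A_\lambda(\psi)^2]\le\frac{3\|\psi\|^2}{n^2}.
\]
\end{proposition}

\begin{proposition}\label{geg}
As $\ell\to\infty$, $\delta_\ell=O(r_{\ell;d})$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} assuming Propositions \ref{var} and
\ref{geg}]
Write $\varphi=b_0+b_1H_1+\frac{b_2}2H_2+\psi$, so that $\psi$ is orthogonal
to $H_0,H_1,H_2$ and $\|\psi\|\le\|\varphi\|$. By \eqref{iso},
$A_\rho(H_1)=0$ and $A_\rho(H_2)=(|a|^2-n)/n$. The latter has variance $2/n$
and, by \eqref{cov}, is uncorrelated with $A_\rho(\psi)$. Hence
\begin{equation}\label{v}
v^2:=\Var A_\rho(\varphi)\ge\frac{b_2^2}{2n},
\end{equation}
and $F:=\X_\ell=(A_\rho(\varphi)-b_0)/v$ splits as
\[
F=Q+R,\qquad Q=\frac{b_2}{2nv}\,(|a|^2-n),\qquad R=\frac{A_\rho(\psi)}v ,
\]
with $\E[QR]=0$ and $\E[Q^2]+\E[R^2]=1$.

\smallskip\noindent
\textbf{Step 1: the leading term.} The variable $F$ is a $C^1$ function of
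$a$, and differentiating under the integral sign gives
$a\cdot\nabla F=A_\rho(\chi)/v$. For $f\in C^1(\R)$ with bounded derivative,
Lemma \ref{ibp} applied to $f(F)$ yields
\begin{equation}\label{W}
\E[Qf(F)]=\E[f'(F)W],\qquad W=\frac{b_2}{2nv^2}\,A_\rho(\chi).
\end{equation}
The choice $f(t)=t$ shows that $\E[W]=\E[QF]=1-\E[R^2]$. By \eqref{v} and
Proposition \ref{var}(i), $\Var W\le\|\chi\|^2/(b_2^2n)$. Therefore, for
$f\in\mathcal F$,
\begin{equation}\label{one}
\big|\E[f'(F)-Qf(F)]\big|\le2\,\E|1-W|
\le2\,\E[R^2]+\frac{2\|\chi\|}{|b_2|\sqrt n}.
\end{equation}

\smallskip\noindent
\textbf{Step 2: the remainder.} Let $f\in\mathcal F$. Since
$|f(F)-f(Q)|\le2|R|$,
\begin{equation}\label{two}
\big|\E[Rf(F)]\big|\le2\,\E[R^2]+\big|\E[Rf(Q)]\big| .
\end{equation}
Now $Q$ is a function of $|a|$ and the law of $a$ is rotation invariant. So
$\E[\psi(a\cdot u)f(Q)]$ is the same for all $u\in\mathbb S^{n-1}$, and its
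averages with respect to $\rho$ and $\lambda$ coincide. By \eqref{v} and
Proposition \ref{var}(iii),
\begin{equation}\label{three}
\big|\E[Rf(Q)]\big|=\frac1v\big|\E[A_\lambda(\psi)f(Q)]\big|
\le\frac{\sqrt{2n}}{|b_2|}\cdot\frac{\sqrt3\,\|\psi\|}{n}\cdot\sqrt{\frac\pi2}
=\frac{\sqrt{3\pi}\,\|\psi\|}{|b_2|\sqrt n}.
\end{equation}

\smallskip\noindent
\textbf{Conclusion.} Inserting \eqref{one}, \eqref{two} and \eqref{three} in
\eqref{stein}, we get
\[
\dTV(F,Z)\le\frac{2\|\chi\|+\sqrt{3\pi}\,\|\psi\|}{|b_2|\sqrt n}+4\,\E[R^2].
\]
By \eqref{v} and Proposition \ref{var}(ii),
$\E[R^2]\le2\delta_\ell\|\psi\|^2/b_2^2$, and \eqref{bound} follows. The rate
is then given by Proposition \ref{geg}, because
$n^{-1/2}=O(\ell^{-(d-1)/2})=O(r_{\ell;d})$.
\end{proof}

\subsection{Variance bounds}\label{sec:var}

\begin{proof}[Proof of Proposition \ref{var}]
Since $|u\cdot u'|\le1$, formula \eqref{cov} shows that, whenever its terms
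with $q<k$ vanish,
\[
\Var A_\tau(g)\le\|g\|^2\iint|u\cdot u'|^k\,\tau(du)\tau(du').
\]
For (i) take $k=2$: by \eqref{iso}, $m_1(\rho)=0$ and $m_2(\rho)=1/n$. For
(ii) take $k=3$, since $\psi_0=\psi_1=\psi_2=0$. For (iii) we may take $k=4$,
because in addition $m_3(\lambda)=0$ by symmetry. Finally, polar coordinates
give $3=\E[a_1^4]=\E[|a|^4]\,m_4(\lambda)=n(n+2)\,m_4(\lambda)$, so that
$m_4(\lambda)\le3/n^2$.
\end{proof}

\subsection{The third absolute moment of Gegenbauer polynomials}\label{sec:geg}

\begin{proof}[Proof of Proposition \ref{geg}]
We use the classical bound \cite[Theorem 7.32.2]{Sze39}: for fixed $\alpha$,
\[
P_\ell^{(\alpha,\alpha)}(\cos\theta)=\theta^{-\alpha-1/2}\,O(\ell^{-1/2}),
\qquad\text{uniformly for }1/\ell\le\theta\le\pi/2 .
\]
Since $\binom{\ell+\alpha}{\ell}\sim\ell^\alpha/\Gamma(\alpha+1)$ and
$|G_{\ell;d}|\le1$, it gives
\[
|G_{\ell;d}(\cos\theta)|\le C\min\{1,(\ell\theta)^{-(d-1)/2}\},
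\qquad0<\theta\le\pi/2 .
\]
In particular $n\,G_{\ell;d}(\cos\theta)^2(\sin\theta)^{d-1}\le C$ on this
interval. As $|G_{\ell;d}|$ is even, spherical coordinates yield
\[
\delta_\ell=\frac{2n\mu_{d-1}}{\mu_d}\int_0^{\pi/2}
|G_{\ell;d}(\cos\theta)|^3(\sin\theta)^{d-1}d\theta
\le C\int_0^{\pi/2}\min\{1,(\ell\theta)^{-(d-1)/2}\}\,d\theta .
\]
The last integral is $O(\ell^{-1/2})$ for $d=2$, $O(\ell^{-1}\log\ell)$ for
$d=3$ and $O(\ell^{-1})$ for $d\ge4$.
\end{proof}

\end{document}
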